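\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\title[The singularity conjecture in infinite dimension]{Failure of the singularity conjecture in infinite-dimensional hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\R{\mathbb{R}}
\newcommand\Hyp{\mathbb{H}}
\newcommand\ee{\mathrm{e}}
\newcommand\Isom{\mathrm{Isom}}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{question*}{Question}

\begin{document}

\begin{abstract}
We construct a convex cocompact action of a closed surface group on the infinite-dimensional real hyperbolic space for which the harmonic measure of the simple random walk lies in the Patterson--Sullivan class.
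Thus the singularity conjecture does not extend to infinite dimension, even in constant curvature.
More generally, the Green metric of every symmetric planar random walk on a cocompact Fuchsian group is, up to scale and bounded error, the orbit metric of such an action.
The proof combines Ancona inequalities with total positivity.
\end{abstract}

\maketitle

\section{Introduction}

A discrete group of isometries of a negatively curved space gives rise to two kinds of measures at infinity.
The Patterson--Sullivan measure comes from counting orbit points, and for a convex cocompact group it is a multiple of the Hausdorff measure of the limit set \cite{Sullivan}.
A harmonic measure is the law of the point to which a random walk on the group converges.
It is an old problem to decide when these two measures belong to the same class.

The problem has a numerical form.
Let $\Gamma$ act on $(X,d)$, let $o\in X$ and let $(X_n)$ be the random walk driven by a finitely supported probability measure $\mu$ on $\Gamma$.
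The entropy, the drift and the critical exponent are
$$h=\lim_{n\to\infty}\frac{-\log \mu^{*n}(X_n)}{n},\qquad \ell=\lim_{n\to\infty}\frac{d(o,X_no)}{n},$$
$$v=\limsup_{R\to\infty}\frac1R\log \mathrm{Card}\{g\in\Gamma,\ d(o,go)\leq R\},$$
the first two limits being almost sure.
They satisfy the fundamental inequality $h\leq \ell v$ of Guivarc'h \cite{Guivarch}.
Suppose that $\Gamma$ is a non-elementary hyperbolic group acting geometrically and that $\mu$ is symmetric with generating support.
Blach\`ere, Ha\"issinsky and Mathieu \cite{BHM11} proved that $h=\ell v$ if and only if the harmonic measure is in the Patterson--Sullivan class.
They also showed that this happens exactly when the orbit metric is within bounded distance of a multiple of the Green metric
$$d_G(x,y)=-\log F(x,y),$$
where $F(x,y)$ is the probability that the walk started at $x$ visits $y$.

Equality holds for the simple random walk on a free group acting on its Cayley tree.
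For groups that are not virtually free, it is expected to fail whenever the distance has a geometric origin.
The best known instance is the \emph{singularity conjecture}, see Kaimanovich and Le Prince \cite{KLP}.
For a lattice in $\Isom(\Hyp^n)$, it asserts that the harmonic measure of a finitely supported walk is singular with respect to the Lebesgue measure.
There are several groups of results in this direction.
\begin{enumerate}[(a)]
\item For word metrics on hyperbolic groups that are not virtually free, Gou\"ezel, Math\'eus and Maucourant \cite{GMM} proved that $h<\ell v$.
\item For actions with cusps, singularity goes back to Guivarc'h and Le Jan \cite{GLJ}. It was extended to geometrically finite actions in variable curvature in \cite{GGPY} and \cite{GT}. These arguments rely on parabolic elements and do not apply to convex cocompact groups.
\item For cocompact Fuchsian groups, Kosenko and Tiozzo \cite{KT22} treated walks supported on the side pairings of a centrally symmetric polygon. Recent singularity theorems for finitely supported walks on hyperbolic lattices are due to Kosenko and Tiozzo \cite{KT26} and to Bogachev \cite{Bogachev}.
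\end{enumerate}
Both discreteness and finiteness of the support matter.
There are finitely supported measures on $\mathrm{SL}_2(\R)$ with absolutely continuous harmonic measure \cite{Bourgain}, and Patterson--Sullivan measures are harmonic for suitable walks with infinite support \cite{CM}.
With finite supports, one can come arbitrarily close to equality by letting the support grow, see \cite{GMM} and \cite{CMR}.

\medskip
We ask whether the singularity phenomenon is a consequence of constant negative curvature, or whether the dimension plays a role.
The separable infinite-dimensional real hyperbolic space $\Hyp^\infty$ is the place to test this.
Its convex cocompact groups act geometrically on a locally compact convex subset \cite{MP14}, \cite{Xu}, so Patterson--Sullivan theory applies to them without change.
Burger, Iozzi and Monod \cite{BIM} embedded trees equivariantly in $\Hyp^\infty$, preserving distances up to scale and bounded error, so equality does occur there for free groups.
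The question is whether it can occur for a group that is not virtually free, and in particular for a cocompact Fuchsian group.
We show that it can, and that one may take the most familiar random walks.

\medskip
By a cocompact Fuchsian group we mean a discrete cocompact subgroup $\Gamma$ of $\Isom(\Hyp^2)$, possibly with torsion or reflections.
Let $\mu$ be a symmetric probability measure whose finite support generates $\Gamma$.
Its Cayley graph has one edge between distinct elements $x,y$ whenever $\mu(x^{-1}y)>0$.
We say that $\mu$ is \emph{planar} if this graph has an embedding in $\Hyp^2$ which is an orbit map on the vertices and sends the edges to arcs of uniformly bounded diameter.
The simple random walk on a closed orientable surface group of genus $g\geq 2$ with its standard generators is planar, since its Cayley graph is the $1$-skeleton of a tiling by $4g$-gons.
Every cocompact Fuchsian group carries planar measures: take any positive symmetric weights on the side pairings of a Dirichlet polygon, so that the Cayley graph is dual to the Dirichlet tiling.

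\begin{theorem}\label{maintheoremmetric}
Let $\Gamma$ be a cocompact Fuchsian group and let $\mu$ be a planar probability measure on $\Gamma$.
There exists $\alpha_0>0$ with the following property.
For every $\alpha\in(0,\alpha_0)$, there are a faithful convex cocompact representation $\rho:\Gamma\to\Isom(\Hyp^\infty)$, a point $o\in \Hyp^\infty$ and a constant $C$ such that for all $x,y\in\Gamma$,
$$\big|d_{\Hyp}(\rho(x)o,\rho(y)o)-\alpha\, d_G(x,y)\big|\leq C.$$
\end{theorem}

The Green metric of a symmetric finitely supported walk on a non-elementary hyperbolic group is known to be strongly hyperbolic \cite{NS}, a property that it shares with $\mathrm{CAT}(-1)$ spaces.
Theorem~\ref{maintheoremmetric} cannot follow from this alone.
Indeed, the distance of $\Hyp^\infty$ is conditionally of negative type, so a group with property (T) has only bounded orbits there, see \cite[Chapter~2]{BHV}.
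The next statement answers the question raised above.

\begin{theorem}\label{maintheoremmeasure}
For the representation $\rho$ constructed in Theorem~\ref{maintheoremmetric}, the limit set is a topological circle of Hausdorff dimension $v=1/\alpha$.
The harmonic measure of $\mu$ has a positive continuous density with respect to the Patterson--Sullivan measure, and it is comparable to the $v$-dimensional Hausdorff measure of the limit set.
Moreover, $h=\ell v$.
\end{theorem}

Our limit sets are not contained in any finite-dimensional sphere, so there is no conflict with the conjecture in its original setting.
On the other hand, the walks include the symmetric ones for which singularity in $\Hyp^2$ was proved in \cite{KT22}.

\medskip
We build the representation from its limit set.
By Ancona inequalities, the Na\"im kernel
$$\Theta(x,y)=\frac{F(x,y)}{F(x,e)F(e,y)}$$
extends to pairs of distinct points of the circle $\partial\Gamma$.
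The analogous kernel for the Brownian motion in the disc is a multiple of $|\xi-\eta|^{-2}$.
The main step is to show that, after a change of normalization, $\Theta$ is also a negative power of a Euclidean distance.

\begin{theorem}\label{maintheoremkernel}
Let $\Gamma$ be a cocompact Fuchsian group and let $\mu$ be a planar probability measure on $\Gamma$.
There exists $\alpha_0>0$ such that for every $\alpha\in(0,\alpha_0]$ and every $\omega\in\partial\Gamma$, there is a map $\varphi$ from $\partial\Gamma\setminus\{\omega\}$ to a real Hilbert space satisfying, for $\xi\neq\eta$,
$$\|\varphi(\xi)-\varphi(\eta)\|^2=\left(\frac{\Theta(\xi,\omega)\Theta(\eta,\omega)}{\Theta(\xi,\eta)}\right)^{\alpha}.$$
\end{theorem}

The proof rests on total positivity.
Boundary minors of finite planar networks are non-negative, as shown by Curtis, Ingerman and Morrow \cite{CIM}, and Fomin \cite{Fomin} explained this through loop-erased walks.
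We use Ancona inequalities to carry this property to the boundary at infinity.
Minors of order two show that the cross-ratio defined by $\Theta$ is non-negative.
The key observation is that minors of order three bound this cross-ratio from below by a product of two other cross-ratios.
For small $\alpha$, this bound turns into the four-point inequality of Kalmanson \cite{Kalmanson}, which is a classical sufficient condition for a metric to be of negative type \cite{CF}.
To pass from a kernel to a representation, we follow the method of Burger, Iozzi and Monod \cite{BIM} and of Monod and Py \cite{MP19}.

We keep the curvature constant and give up finite dimension.
Our construction says nothing about the opposite choice.

\begin{question*}
Can $h=\ell v$ hold for a finitely supported generating walk on a one-ended group acting convex cocompactly on a finite-dimensional Hadamard manifold of pinched negative curvature?
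\end{question*}

\subsection*{Organization of the paper}
Section~\ref{Sectionbackground} collects what we need about the Na\"im kernel and about $\Hyp^\infty$.

In Section~\ref{Sectionpositivity}, we prove that the Na\"im kernel of a planar walk has non-negative minors and we derive the lower bound on cross-ratios.
Planarity is used only there.

Section~\ref{Sectionconstruction} contains the proofs of Theorems~\ref{maintheoremkernel} and~\ref{maintheoremmetric}.

In Section~\ref{Sectionmeasure}, we write down a conformal density in terms of the harmonic measure, which yields Theorem~\ref{maintheoremmeasure}.

\section{Random walks and hyperbolic spaces}\label{Sectionbackground}

\subsection{The Green function and the Na\"im kernel}
In this subsection, $\Gamma$ is any non-elementary hyperbolic group and $\mu$ is a symmetric probability measure whose finite support $S$ generates $\Gamma$.
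We write $d_S$ for the word distance and $\overline\Gamma=\Gamma\cup\partial\Gamma$ for the Gromov compactification.
The notation $f\asymp f'$ means that $f/f'$ lies between two positive constants.

A trajectory is a finite sequence $\pi=(x_0,\dots,x_n)$ with $x_{i-1}^{-1}x_i\in S$, and its weight is $W(\pi)=\prod_i\mu(x_{i-1}^{-1}x_i)$.
The Green function $G(x,y)$ is the total weight of the trajectories from $x$ to $y$.
It is finite and symmetric, and $G(x,y)=F(x,y)G(e,e)$.
The trajectories from $x$ to $y$ that visit $z$ have total weight $F(x,z)G(z,y)$.
In particular $F(x,z)F(z,y)\leq F(x,y)$.
The Martin kernel is
$$K(g,x)=\frac{F(g,x)}{F(e,x)},$$
and it lies between $F(e,g)$ and $F(e,g)^{-1}$.
We refer to \cite{Woess} for these facts.
We will use the following known results.

\begin{theorem}\label{theoremAncona}
With the above notation, the following hold.
\begin{enumerate}[(a)]
\item For every $k$, there exists $C$ such that $F(x,y)\leq CF(x,z)F(z,y)$ whenever $z$ is within word distance $k$ of a word geodesic from $x$ to $y$.
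\item For every $k$ and $\epsilon>0$, there exists $R$ such that, for $x,y,z$ as in (a), the trajectories from $x$ to $y$ that avoid the word ball of radius $R$ about $z$ have total weight at most $\epsilon G(x,y)$.
\item Each function $K(g,\cdot)$ extends continuously to $\overline\Gamma$. The random walk almost surely converges to a point of $\partial\Gamma$, whose law $\nu$ satisfies $dg_*\nu/d\nu=K(g,\cdot)$.
\item The Green metric is quasi-isometric to $d_S$ and there exists $\delta\geq0$ such that for all $x,y,z,w\in\Gamma$,
$$d_G(x,z)+d_G(y,w)\leq\max\{d_G(x,y)+d_G(z,w),\ d_G(x,w)+d_G(y,z)\}+2\delta.$$
\end{enumerate}
\end{theorem}

Items (a) and (c) are Ancona's inequality and his identification of the Martin boundary \cite{Ancona}, see also \cite[Sections~24 and~27]{Woess}.
The deviation inequality (b) is a special case of \cite[Theorem~5.2]{GGPY}, and also of the inequality along Morse geodesics in \cite[Section~3]{CDG}.
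Item (d) is \cite[Corollary~1.2]{BHM11}.

It is convenient to work with the reciprocal of the Na\"im kernel,
$$D(x,y)=\frac{1}{\Theta(x,y)}=\exp\big(d_G(x,y)-d_G(e,x)-d_G(e,y)\big)\in(0,1].$$
We set $Q=\ee^{2\delta}$.
The next lemma is known, see \cite{NS} for instance.
We include a short proof.

\begin{lemma}\label{lemmaD}
The function $D$ extends continuously to $\overline\Gamma\times\overline\Gamma$, and the extension vanishes exactly at the points $(\xi,\xi)$ with $\xi\in\partial\Gamma$.
For $g\in\Gamma$ and $x,y,z,w\in\overline\Gamma$, we have
\begin{gather}
D(x,z)D(y,w)\leq Q\max\{D(x,y)D(z,w),\ D(x,w)D(y,z)\},\label{fourpoints}\\
D(gx,gy)=K(g^{-1},x)K(g^{-1},y)D(x,y),\label{covariance}\\
K(g,x)D(g,x)=F(e,g).\label{KandD}
\end{gather}
\end{lemma}

\begin{proof}
For points of $\Gamma$, the first formula is Theorem~\ref{theoremAncona}~(d) and the other two follow from the definitions.
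It is thus enough to show that $D$ has a limit at every point of $\overline\Gamma\times\overline\Gamma$ and to find where this limit is zero.
If one coordinate lies in $\Gamma$, the limit exists and is positive by~(\ref{KandD}) and Theorem~\ref{theoremAncona}~(c).

Given $x,y\in\Gamma$, let $r$ be the word distance from $e$ to a word geodesic $[x,y]$.
Let $m$ be uniformly close to the three sides of a geodesic triangle with vertices $e,x,y$, so that $|d_S(e,m)-r|$ is uniformly bounded.
Applying Theorem~\ref{theoremAncona}~(a) to each side gives $D(x,y)\asymp F(e,m)^2$.
If $x$ and $y$ tend to the same point of $\partial \Gamma$, then $r\to\infty$, so $D(x,y)\to0$.

Now let $\xi\neq\eta$ in $\partial\Gamma$.
On a neighborhood $U$ of $(\xi,\eta)$, the number $r$ is bounded, hence so is $\log\Theta$.
Fix $\epsilon\in(0,1)$.
For a ball $A$ about $e$, let $G_A(x,y)$ be the weight of the trajectories from $x$ to $y$ that meet $A$.
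By Theorem~\ref{theoremAncona}~(b), we can choose $A$ so that $(1-\epsilon)G\leq G_A\leq G$ on $U\cap(\Gamma\times\Gamma)$.
Let $H(x,u)$ be the probability that the walk started at $x$ visits $A$ and that its first visit is at $u$.
Cutting trajectories at their first and last visits to $A$, and using symmetry, we get
$$G_A(x,y)=\sum_{u,u'\in A}H(x,u)G(u,u')H(y,u').$$
We also have $G(x,u')=\sum_{u\in A}H(x,u)G(u,u')$ for $u'\in A$.
The matrix $(G(u,u'))_{u,u'\in A}$ is invertible, because it is a compression of the operator $(I-P)^{-1}\geq I/2$, where $P$ is the Markov operator on $\ell^2(\Gamma)$.
Hence $x\mapsto H(x,u)/F(e,x)$ is a linear combination of the functions $K(u',\cdot)$, and it extends continuously to $\overline\Gamma$.
Therefore $G_A(x,y)/(F(x,e)F(e,y))$ has a limit at $(\xi,\eta)$.
The oscillation of $\log\Theta$ at this point is thus at most $-\log(1-\epsilon)$.
Since $\epsilon$ is arbitrary, $\log \Theta$ has a finite limit there.
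\end{proof}

We write $\Theta=1/D$ wherever $D$ does not vanish.

\subsection{The infinite-dimensional hyperbolic space}\label{Sectionhyperbolicspace}
We recall the hyperboloid model, and refer to \cite{BIM} and \cite{MP14} for details.
Let $E$ be a real Hilbert space.
On the Hilbert space $V=\R\oplus\R\oplus E$, consider the non-degenerate bilinear form
$$B\big((r_1,r_2,u),(r_1',r_2',u')\big)=r_1r_2'+r_2r_1'-2\langle u,u'\rangle .$$
Call a vector $w=(r_1,r_2,u)$ future-pointing if $B(w,w)\geq0$ and $r_1+r_2>0$.
The hyperbolic space $\Hyp$ is the set of future-pointing vectors $x$ with $B(x,x)=1$, with the distance given by $\cosh d_\Hyp(x,y)=B(x,y)$.
It is a complete $\mathrm{CAT}(-1)$ space, and it is denoted by $\Hyp^\infty$ when $E$ is separable and infinite-dimensional.
Its boundary $\partial\Hyp$ is the set of future-pointing isotropic rays.
The Busemann functions centered at the ray $\R_{>0}z$ are, up to additive constants, $x\mapsto\log B(z,x)$.

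For $o\in\Hyp$, the formula
\begin{equation}\label{normo}
\|w\|_o^2=2B(w,o)^2-B(w,w)
\end{equation}
defines an equivalent Hilbert norm on $V$.
Write $\hat w=w/B(w,o)$ for a future-pointing vector $w$.
The map $w\mapsto\hat w$ identifies $\Hyp$ and $\partial\Hyp$ with the open unit ball and the unit sphere about $o$ in the hyperplane $\{B(\cdot,o)=1\}$.
This is the Klein model.
In it, geodesics are straight segments, and hyperbolic balls about $o$ are round balls of radius less than $1$.
The visual distance between two points $\hat z,\hat z'$ of the sphere is $\frac12\|\hat z-\hat z'\|_o$.
It follows from~(\ref{normo}) that any two future-pointing vectors satisfy
\begin{equation}\label{Kleindistance}
\|\hat w-\hat w'\|_o^2\leq 2B(\hat w,\hat w'),
\end{equation}
with equality when both are isotropic.

\begin{definition}
An isometric action of $\Gamma$ on $\Hyp$ is convex cocompact if it preserves a non-empty closed convex subset which is a proper metric space, and on which $\Gamma$ acts properly and cocompactly.
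\end{definition}

\section{Total positivity}\label{Sectionpositivity}

From now on, $\Gamma$ is a cocompact Fuchsian group and $\mu$ is planar.
We fix an embedding of the Cayley graph as in the definition of planarity.
The orbit map identifies $\partial\Gamma$ with the circle $\partial\Hyp^2$, which we orient.

\subsection{Minors of the Na\"im kernel}
For a trajectory $\pi$, let $\mathrm{LE}(\pi)$ be the path obtained by erasing the loops of $\pi$ in chronological order.
It has the same endpoints as $\pi$ and only uses vertices of $\pi$.

\begin{theorem}[{Fomin \cite[Theorem~6.1]{Fomin}}]\label{theoremFomin}
Let $x_1,\dots,x_k,y_1,\dots,y_k$ be distinct points of $\Gamma$.
For a permutation $\sigma$ of $\{1,\dots,k\}$, let $\mathcal{F}_\sigma$ be the set of families $(\pi_1,\dots,\pi_k)$ such that $\pi_i$ is a trajectory from $x_i$ to $y_{\sigma(i)}$ and $\pi_j$ has no vertex in common with $\mathrm{LE}(\pi_i)$ for $i<j$.
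Then
$$\det\big(G(x_i,y_j)\big)_{i,j}=\sum_\sigma \mathrm{sgn}(\sigma)\sum_{(\pi_i)\in\mathcal{F}_\sigma}W(\pi_1)\cdots W(\pi_k).$$
\end{theorem}

This identity holds in any weighted graph as an identity of formal series.
Here all the series converge absolutely, because $G$ is finite.
In a finite planar graph, with the endpoints in the right order on the outer face, only the identity permutation contributes.
Our endpoints are interior vertices, so other permutations do contribute.
We show that their contribution disappears at infinity.

\begin{proposition}\label{propminors}
Let $\xi_1,\dots,\xi_k,\eta_k,\dots,\eta_1$ be distinct points of $\partial\Gamma$, in this cyclic order.
Then
$$\det\big(\Theta(\xi_i,\eta_j)\big)_{i,j}\geq0.$$
\end{proposition}

\begin{proof}
Choose a word geodesic ray from $e$ to each of the $2k$ points.
By Lemma~\ref{lemmaD} and compactness, there exists $C\geq1$ such that $\Theta(x,y)\leq C$ whenever $x$ and $y$ lie on two different rays.
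Let $x_i$ and $y_j$ be the points at word distance $n$ from $e$ on the rays to $\xi_i$ and to $\eta_j$.
We call the sub-rays starting at these points the \emph{tails}.
We take $n$ so large that the $2k$ tails are pairwise disjoint.
Let $\epsilon_n$ be the sum of $F(e,z)^2$ over all the vertices $z$ of all the tails.
By Theorem~\ref{theoremAncona}~(d), $F(e,z)$ decays exponentially in $d_S(e,z)$, so $\epsilon_n\to0$.

Say that a trajectory from $x_i$ to $y_j$ is \emph{bad} if it meets a tail other than those starting at $x_i$ and $y_j$.
For $z$ on such a tail,
\begin{align*}
F(x_i,z)G(z,y_j)&=G(e,e)F(x_i,e)F(e,y_j)\,\Theta(x_i,z)\Theta(z,y_j)F(e,z)^2\\
&\leq C^2\,G(e,e)F(x_i,e)F(e,y_j)\,F(e,z)^2.
\end{align*}
Thus the bad trajectories from $x_i$ to $y_j$ have total weight at most
\begin{equation}\label{badweight}
C^2\epsilon_n\,G(e,e)F(x_i,e)F(e,y_j).
\end{equation}

We claim that if $\sigma$ is not the identity, then every family in $\mathcal{F}_\sigma$ contains a bad trajectory.
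Suppose that $(\pi_i)\in\mathcal{F}_\sigma$ contains none.
Extend $\mathrm{LE}(\pi_i)$ by the tails starting at $x_i$ and at $y_{\sigma(i)}$.
The paths $\mathrm{LE}(\pi_i)$ are pairwise disjoint by definition of $\mathcal{F}_\sigma$, so these $k$ bi-infinite paths have pairwise disjoint sets of vertices.
Their images in $\Hyp^2$ are then pairwise disjoint.
Since edges have bounded diameter, we obtain $k$ disjoint continuous paths in the closed disc $\Hyp^2\cup\partial\Hyp^2$, the $i$th of which joins $\xi_i$ to $\eta_{\sigma(i)}$.
Choose $i<j$ with $\sigma(i)>\sigma(j)$.
The points $\xi_i,\xi_j,\eta_{\sigma(i)},\eta_{\sigma(j)}$ are in this cyclic order, so the $i$th and $j$th paths must meet, by the Jordan curve theorem.
This contradiction proves the claim.

Divide Fomin's identity by $\prod_i G(e,e)F(x_i,e)F(e,y_i)$.
The left-hand side becomes $\det(\Theta(x_i,y_j))$.
On the right-hand side, the term of the identity permutation is non-negative.
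By the claim and~(\ref{badweight}), each other term is at most $kC^{k+1}\epsilon_n$ in absolute value.
Hence
$$\det\big(\Theta(x_i,y_j)\big)_{i,j}\geq -k!\,k\,C^{k+1}\epsilon_n.$$
We let $n$ tend to infinity and use Lemma~\ref{lemmaD}.
\end{proof}

\subsection{A lower bound on cross-ratios}
For four distinct points $a,b,c,d$ of $\partial\Gamma$ in this cyclic order, define
$$[a,b;c,d]=\log\frac{\Theta(a,d)\Theta(b,c)}{\Theta(a,c)\Theta(b,d)}.$$
This number is non-negative, by Proposition~\ref{propminors} with $k=2$.
It is additive under subdivision of the arc from $a$ to $b$, and under subdivision of the arc from $c$ to $d$.
In particular, it does not decrease when one of these arcs is enlarged.
The case $k=3$ gives the following.

\begin{lemma}\label{lemmasixpoints}
If $p,a,b,c,d,q$ are distinct points of $\partial\Gamma$ in this cyclic order, then
$$[p,a;c,d]\,[a,b;d,q]\leq \ee^{[p,b;c,q]}\,[p,a;d,q]\,[a,b;c,d].$$
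\end{lemma}

\begin{proof}
Let $(m_{ij})$ be the matrix of values of $\Theta$, with rows indexed by $p,a,b$ and columns by $q,d,c$.
Its determinant is non-negative by Proposition~\ref{propminors}.
The Desnanot--Jacobi identity reads
\begin{align*}
m_{22}\det(m_{ij})={}&(m_{11}m_{22}-m_{12}m_{21})(m_{22}m_{33}-m_{23}m_{32})\\
&-(m_{12}m_{23}-m_{13}m_{22})(m_{21}m_{32}-m_{22}m_{31}).
\end{align*}
Dividing by $m_{12}m_{21}m_{23}m_{32}$, we get
$$\big(1-\ee^{-[p,a;c,d]}\big)\big(1-\ee^{-[a,b;d,q]}\big)\leq\big(\ee^{[p,a;d,q]}-1\big)\big(\ee^{[a,b;c,d]}-1\big).$$
For $u\geq0$, we have $1-\ee^{-u}\geq u\ee^{-u}$ and $\ee^u-1\leq u\ee^u$.
The lemma follows, since the four cross-ratios in the last display add up to $[p,b;c,q]$.
\end{proof}

Fix $\omega\in\partial\Gamma$.
The orientation of the circle induces a linear order on $L=\partial\Gamma\setminus\{\omega\}$.
For $x,y\in L$, set
$$\Delta(x,y)=\frac{D(x,y)}{D(x,\omega)D(y,\omega)}.$$
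By Lemma~\ref{lemmaD}, $\Delta$ is continuous and symmetric, it vanishes exactly on the diagonal, and $\Delta(x,y)\to\infty$ when $x$ is fixed and $y\to\omega$.
Taking $w=\omega$ in~(\ref{fourpoints}) gives
\begin{equation}\label{ultrametric}
\Delta(x,z)\leq Q\max\{\Delta(x,y),\Delta(y,z)\}.
\end{equation}
For $a<b<c<d$ in $L$, we have
\begin{equation}\label{crossratiosDelta}
\begin{gathered}
[a,b;c,\omega]=\log\frac{\Delta(a,c)}{\Delta(b,c)},\qquad [\omega,b;c,d]=\log\frac{\Delta(b,d)}{\Delta(b,c)},\\
[a,b;c,d]=\log\frac{\Delta(a,c)\Delta(b,d)}{\Delta(a,d)\Delta(b,c)}.
\end{gathered}
\end{equation}
Since cross-ratios are non-negative, the first two formulas show that $\Delta$ is monotone:
\begin{equation}\label{monotone}
\Delta(x,y)\leq\Delta(x',y')\quad\text{whenever }x'\leq x\leq y\leq y'.
\end{equation}

\begin{proposition}\label{propproduct}
There exists $C_0\geq 1$, depending only on $Q$, with the following property.
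Let $a<b<c<d$ in $L$ and write
$$s=[a,b;c,\omega],\qquad t=[\omega,b;c,d],\qquad \kappa=[a,b;c,d].$$
If $s\leq1$ and $t\leq1$, then $st\leq C_0\kappa$.
\end{proposition}

We would like to take $p=q=\omega$ in Lemma~\ref{lemmasixpoints}, but the right-hand side would then be infinite.
So we stop at an intermediate point $q$, and use the lemma a second time to control what is lost.

\begin{proof}
Let $\lambda=\ee Q$ and $M=\ee^2\lambda\log\lambda$.
By the intermediate value theorem, there exist $p<a$ and $q>d$ in $L$ with
$$\Delta(p,d)=\Delta(a,q)=\lambda\Delta(a,d).$$
By~(\ref{crossratiosDelta}), this means that
\begin{equation}\label{choicepq}
[p,a;d,\omega]=[\omega,a;d,q]=\log\lambda.
\end{equation}
By~(\ref{ultrametric}) and~(\ref{monotone}), $\Delta(p,q)\leq Q\max\{\Delta(p,a),\Delta(a,q)\}=Q\lambda\Delta(a,d)$.
Therefore
\begin{equation}\label{bigbox}
[p,a;d,q]=\log\frac{\Delta(p,d)\Delta(a,q)}{\Delta(p,q)\Delta(a,d)}\geq\log\frac{\lambda}{Q}=1.
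\end{equation}

We first apply Lemma~\ref{lemmasixpoints} to the points $\omega,a,b,c,d,q$.
By additivity and~(\ref{choicepq}),
$$[\omega,b;c,q]=[\omega,a;d,q]+[a,b;d,q]+[\omega,b;c,d]\leq\log\lambda+s+t\leq \log\lambda+2.$$
Since $[\omega,a;c,d]=t-\kappa$, we obtain
\begin{equation}\label{firstapplication}
(t-\kappa)\,[a,b;d,q]\leq M\kappa.
\end{equation}

We then apply Lemma~\ref{lemmasixpoints} to the points $p,a,b,d,q,\omega$, which gives
$$[p,a;d,q]\,[a,b;q,\omega]\leq \ee^{[p,b;d,\omega]}\,[p,a;q,\omega]\,[a,b;d,q].$$
By~(\ref{choicepq}), we have $[p,a;q,\omega]\leq\log\lambda$ and $[p,b;d,\omega]\leq\log\lambda+s$.
Together with~(\ref{bigbox}), this shows that $[a,b;q,\omega]\leq M[a,b;d,q]$.
Hence
\begin{equation}\label{secondapplication}
s-\kappa=[a,b;d,q]+[a,b;q,\omega]\leq(M+1)[a,b;d,q].
\end{equation}
Combining~(\ref{firstapplication}) and~(\ref{secondapplication}), we get $(s-\kappa)(t-\kappa)\leq M(M+1)\kappa$.
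Finally,
$$st=(s-\kappa)(t-\kappa)+\kappa(s+t-\kappa)\leq (M^2+M+2)\kappa,$$
so we can take $C_0=M^2+M+2$.
\end{proof}

\section{From the Na\"im kernel to an action on $\Hyp^\infty$}\label{Sectionconstruction}

We keep the notation $\omega$, $L$ and $\Delta$, and we set $\alpha_0=1/(2C_0)$.
This number does not depend on $\omega$.

\subsection{Embedding the boundary in a Hilbert space}
Fix $\alpha\in(0,\alpha_0]$ and write $f=\Delta^\alpha$.
We first prove Kalmanson's inequality for $f$.

\begin{lemma}\label{lemmaKalmanson}
For $a<b\leq c<d$ in $L$, we have
$$f(a,c)+f(b,d)-f(a,d)-f(b,c)\geq0.$$
\end{lemma}

\begin{proof}
By continuity, we can assume that $b<c$.
The left-hand side is additive under subdivision of the intervals $[a,b]$ and $[c,d]$, and $\log\Delta$ is uniformly continuous on their product.
In view of~(\ref{crossratiosDelta}), it is therefore enough to treat the case where the numbers $s$ and $t$ of Proposition~\ref{propproduct} are at most $1$.
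Then $\kappa\leq s\leq1$ as well.
By~(\ref{crossratiosDelta}),
$$f(a,c)=\ee^{\alpha s}f(b,c),\qquad f(b,d)=\ee^{\alpha t}f(b,c),\qquad f(a,d)=\ee^{\alpha(s+t-\kappa)}f(b,c).$$
The quantity to be estimated is thus equal to
$$f(b,c)\,\ee^{\alpha(s+t)}\Big((1-\ee^{-\alpha\kappa})-(1-\ee^{-\alpha s})(1-\ee^{-\alpha t})\Big).$$
It is non-negative, because Proposition~\ref{propproduct} and the choice of $\alpha_0$ give
$$(1-\ee^{-\alpha s})(1-\ee^{-\alpha t})\leq\alpha^2st\leq\alpha^2C_0\kappa\leq\frac{\alpha\kappa}{2}\leq1-\ee^{-\alpha\kappa},$$
where the last step uses $\alpha\kappa\leq 1$.
\end{proof}

Recall that a symmetric kernel $f$ vanishing on the diagonal is conditionally of negative type if $\sum_{i,j}c_ic_jf(x_i,x_j)\leq0$ for all finite families of points $x_i$ and of real numbers $c_i$ with $\sum_i c_i=0$.
By Schoenberg's theorem \cite{Schoenberg38}, this holds if and only if $f(x,y)=\|\varphi(x)-\varphi(y)\|^2$ for some map $\varphi$ to a real Hilbert space.

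\begin{proof}[Proof of Theorem~\ref{maintheoremkernel}]
We have to show that $f$ is conditionally of negative type.
Let $x_0<\dots<x_n$ in $L$ and let $c_0,\dots,c_n$ be real numbers with sum zero.
For $1\leq k,l\leq n$, set $u_k=c_k+\dots+c_n$ and
$$A_{kl}=f(x_k,x_{l-1})+f(x_{k-1},x_l)-f(x_k,x_l)-f(x_{k-1},x_{l-1}).$$
Summation by parts gives
$$-\sum_{i,j}c_ic_jf(x_i,x_j)=\sum_{k,l}A_{kl}u_ku_l.$$
The matrix $(A_{kl})$ is symmetric, and Lemma~\ref{lemmaKalmanson} says that $A_{kl}\leq0$ for $k\neq l$.
Its row sums telescope:
$$\sum_lA_{kl}=\big(f(x_0,x_k)-f(x_0,x_{k-1})\big)+\big(f(x_{k-1},x_n)-f(x_k,x_n)\big).$$
They are non-negative by~(\ref{monotone}).
Consequently,
$$\sum_{k,l}A_{kl}u_ku_l=\sum_k\Big(\sum_lA_{kl}\Big)u_k^2-\sum_{k<l}A_{kl}(u_k-u_l)^2\geq0,$$
as required.
\end{proof}

\subsection{Construction of the representation}
From now on, $0<\alpha<\alpha_0$.
Let $\varphi:L\to E$ be given by Theorem~\ref{maintheoremkernel}.
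After translating $\varphi$ and shrinking $E$, we can assume that $\varphi$ vanishes at some point and that $\varphi(L)$ spans a dense subspace of $E$.

\begin{lemma}\label{lemmadimension}
The space $E$ is separable and infinite-dimensional.
\end{lemma}

\begin{proof}
It is separable because $\varphi$ is continuous.
Let $\varphi_0$ be the map given by Theorem~\ref{maintheoremkernel} for the exponent $\alpha_0$.
It is injective, and
$$\|\varphi(x)-\varphi(y)\|=\|\varphi_0(x)-\varphi_0(y)\|^{\theta},\qquad \theta=\alpha/\alpha_0\in(0,1).$$
Schoenberg \cite{Schoenberg37} proved that if the distances between $n+1$ distinct points of a Euclidean space are raised to a power $\theta\in(0,1)$, one obtains the edge lengths of a non-degenerate $n$-simplex.
Hence $\dim E\geq n$ for every $n$.
\end{proof}

Let $(V,B)$ and $\Hyp=\Hyp^\infty$ be associated with $E$ as in Section~\ref{Sectionhyperbolicspace}.
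Define $z:\partial\Gamma\to V$ by
$$z(\omega)=(0,1,0),\qquad z(\xi)=D(\xi,\omega)^\alpha\big(1,\|\varphi(\xi)\|^2,\varphi(\xi)\big)\quad\text{for }\xi\in L.$$
These vectors are isotropic and future-pointing, and Theorem~\ref{maintheoremkernel} shows that
\begin{equation}\label{Gram}
B(z(\xi),z(\eta))=D(\xi,\eta)^\alpha\qquad\text{for all }\xi,\eta\in\partial\Gamma.
\end{equation}
The point $\omega$ plays no special role in this formula.
The linear span $V_0$ of $z(\partial\Gamma)$ contains $(0,1,0)$ and $(1,0,0)$, hence every $(0,0,\varphi(\xi))$, so it is dense in $V$.
Fix two distinct points $\zeta_0,\zeta_1\in\partial\Gamma$ and set
$$o=c_0\big(z(\zeta_0)+z(\zeta_1)\big),\qquad c_0=\big(2D(\zeta_0,\zeta_1)^\alpha\big)^{-1/2}.$$
By~(\ref{Gram}), $o$ belongs to $\Hyp\cap V_0$.

\begin{proposition}\label{proprepresentation}
There is a faithful isometric action $\rho$ of $\Gamma$ on $\Hyp$, given by bounded linear maps of $V$ that preserve $B$, such that for $g\in\Gamma$ and $\xi\in\partial\Gamma$,
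\begin{equation}\label{defrho}
\rho(g)z(\xi)=K(g^{-1},\xi)^{-\alpha}z(g\xi).
\end{equation}
\end{proposition}

\begin{proof}
Denote the right-hand side of~(\ref{defrho}) by $z_g(\xi)$.
By~(\ref{covariance}) and~(\ref{Gram}),
$$B(z_g(\xi),z_g(\eta))=B(z(\xi),z(\eta)).$$
If a finite combination $\sum_i\lambda_iz(\xi_i)$ is zero, then $\sum_i\lambda_iz_g(\xi_i)$ is $B$-orthogonal to all the vectors $z_g(\eta)$.
These span the dense subspace $V_0$, so $\sum_i\lambda_iz_g(\xi_i)=0$.
Thus~(\ref{defrho}) defines a linear map $\rho(g)$ of $V_0$ which preserves $B$.
The cocycle identity
$$K((gg')^{-1},\xi)=K(g^{-1},g'\xi)K(g'^{-1},\xi)$$
shows that $\rho(gg')=\rho(g)\rho(g')$, and $\rho(e)$ is the identity.

The vector $\rho(g)o$ is a positive combination of future-pointing vectors, so it lies in $\Hyp$.
By~(\ref{normo}), $\|\rho(g)w\|_{\rho(g)o}=\|w\|_o$ for $w\in V_0$.
Both norms are equivalent to that of $V$, so $\rho(g)$ extends to a bounded operator on $V$.
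This operator preserves $B$ and sends $o$ into $\Hyp$, hence it preserves $\Hyp$.

Finally, suppose that $\rho(g)$ is the identity on $\Hyp$, and therefore on $V$.
Then $z(g\xi)$ is proportional to $z(\xi)$, so $D(g\xi,\xi)=0$ for every $\xi$.
Thus $g$ is an isometry of $\Hyp^2$ fixing the boundary pointwise, and $g=e$.
\end{proof}

Define $\Phi:\partial\Gamma\to\partial\Hyp$ by $\Phi(\xi)=\R_{>0}z(\xi)$.
By~(\ref{defrho}), this map is equivariant.

\subsection{The orbit metric}
For $x\in\overline\Gamma$, set
$$\psi(x)=c_0\big(D(x,\zeta_0)^\alpha+D(x,\zeta_1)^\alpha\big).$$
By Lemma~\ref{lemmaD}, $\psi$ is continuous and positive on the compact space $\overline\Gamma$, so $\psi\asymp1$.
For $\xi\in\partial\Gamma$, we have $\psi(\xi)=B(z(\xi),o)$.

\begin{proposition}\label{proporbit}
The function $g\mapsto d_\Hyp(o,\rho(g)o)-\alpha d_G(e,g)$ is bounded.
The map $\Phi$ is a topological embedding, and if $g_n\to\xi\in\partial\Gamma$, then $\rho(g_n)o\to\Phi(\xi)$.
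\end{proposition}

\begin{proof}
Using~(\ref{defrho}) for $g^{-1}$ and then~(\ref{KandD}), we get
\begin{equation}\label{pairing}
B(z(\xi),\rho(g)o)=K(g,\xi)^{-\alpha}\psi(g^{-1}\xi)\asymp \ee^{\alpha d_G(e,g)}D(g,\xi)^\alpha,
\end{equation}
uniformly in $g$ and $\xi$.
Adding these estimates for $\xi=\zeta_0$ and $\xi=\zeta_1$ gives
\begin{equation}\label{coshestimate}
\cosh d_\Hyp(o,\rho(g)o)=B(o,\rho(g)o)\asymp \ee^{\alpha d_G(e,g)}\psi(g)\asymp \ee^{\alpha d_G(e,g)}.
\end{equation}
This proves the first assertion.

In the Klein model centered at $o$,~(\ref{Kleindistance}) and~(\ref{Gram}) give
$$\|\hat z(\xi)-\hat z(\eta)\|_o^2=\frac{2D(\xi,\eta)^\alpha}{\psi(\xi)\psi(\eta)}.$$
So $\Phi$ is continuous and injective, and it is an embedding since $\partial\Gamma$ is compact.
Lastly, let $w=\rho(g)o$.
By~(\ref{Kleindistance}),~(\ref{pairing}) and~(\ref{coshestimate}),
$$\|\hat w-\hat z(\xi)\|_o^2\leq\frac{2B(z(\xi),w)}{\psi(\xi)B(o,w)}\asymp D(g,\xi)^\alpha,$$
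which tends to $0$ as $g$ tends to $\xi$.
\end{proof}

In particular, the limit set of $\rho(\Gamma)$ is the topological circle $\Phi(\partial\Gamma)$.

\subsection{Convex cocompactness}
By Proposition~\ref{proporbit} and Theorem~\ref{theoremAncona}~(d), the orbit map is a quasi-isometric embedding of $(\Gamma,d_S)$ in $\Hyp$.
Convex cocompactness follows from this by known arguments, see \cite{MP14} and \cite{Xu}.
We give them here because $\Hyp$ is not locally compact.

\begin{proposition}\label{propcocompact}
The action $\rho$ is convex cocompact.
\end{proposition}

\begin{proof}
Let $\mathcal{P}$ be the closed convex hull of the compact set $\{\hat z(\xi),\ \xi\in\partial\Gamma\}$ in $V$.
It is compact by Mazur's theorem, and it lies in the hyperplane $\{B(\cdot,o)=1\}$.
Hence $\R_{\geq0}\mathcal{P}$ is the smallest closed convex cone containing $z(\partial\Gamma)$.
By~(\ref{defrho}), this cone is invariant.
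So $\mathcal{C}=\Hyp\cap\R_{\geq0}\mathcal{P}$ is a closed convex invariant subset of $\Hyp$, and it contains $o$.
In the Klein model, a closed ball of $\mathcal{C}$ about $o$ is a closed subset of $\mathcal{P}$.
Thus $\mathcal{C}$ is a proper metric space.
The action on $\mathcal C$ is proper, because the orbit map is a quasi-isometric embedding.

It remains to show that every $x\in\mathcal{C}$ is uniformly close to the orbit of $o$.
We claim that there exist $\xi,\eta\in\partial\Gamma$ such that
$$B(z(\xi),z(\eta))\geq B(z(\xi),x)B(z(\eta),x).$$
Otherwise, by compactness, there would be $\theta<1$ such that $B(w,w')\leq\theta B(w,x)B(w',x)$ for all $w,w'\in z(\partial\Gamma)$.
By bilinearity and continuity, this would hold on the whole cone, and $w=w'=x$ would give $1\leq\theta$.

For such a pair, $\xi\neq\eta$, and the vector
$$w=\frac{z(\xi)}{B(z(\xi),x)}+\frac{z(\eta)}{B(z(\eta),x)}$$
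satisfies $B(w,x)=2$ and $B(w,w)\geq2$.
The point $y=w/\sqrt{B(w,w)}$ lies on the geodesic from $\Phi(\xi)$ to $\Phi(\eta)$, and $\cosh d_\Hyp(x,y)\leq\sqrt2$.
Now take a bi-infinite word geodesic from $\xi$ to $\eta$.
By Proposition~\ref{proporbit}, its image under the orbit map is a quasi-geodesic of $\mathcal{C}$ from $\Phi(\xi)$ to $\Phi(\eta)$, with uniform constants.
By the Morse lemma in the proper $\mathrm{CAT}(-1)$ space $\mathcal{C}$, the point $y$ is uniformly close to this quasi-geodesic.
\end{proof}

Theorem~\ref{maintheoremmetric} follows from Lemma~\ref{lemmadimension} and Propositions~\ref{proprepresentation}, \ref{proporbit} and~\ref{propcocompact}. \qed

\section{Conformality of the harmonic measure}\label{Sectionmeasure}

We keep the representation $\rho$ and the convex set $\mathcal{C}$ of the previous section.
Since $\Gamma$ acts cocompactly on $\mathcal{C}$, the boundary of $\mathcal{C}$ is the limit set, which we identify with $\partial\Gamma$ through $\Phi$.
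By Theorem~\ref{theoremAncona}~(c) and Proposition~\ref{proporbit}, $\rho(X_n)o$ almost surely converges to a point of the limit set, and the law of this point is $\nu$.

\subsection{A conformal density}
A conformal density of dimension $\beta$ is a family $(\nu_x)_{x\in\mathcal{C}}$ of equivalent non-zero finite measures on $\partial\Gamma$ such that
$$g_*\nu_x=\nu_{\rho(g)x}\qquad\text{and}\qquad\frac{d\nu_x}{d\nu_y}(\xi)=\left(\frac{B(z(\xi),x)}{B(z(\xi),y)}\right)^{-\beta}.$$
This is the usual definition, since $\log B(z(\xi),\cdot)$ is a Busemann function centered at $\Phi(\xi)$.

\begin{proposition}\label{propconformal}
The measures $d\nu_x(\xi)=B(z(\xi),x)^{-1/\alpha}d\nu(\xi)$ form a conformal density of dimension $1/\alpha$.
\end{proposition}

\begin{proof}
Only equivariance needs to be checked.
By Theorem~\ref{theoremAncona}~(c),
$$\frac{dg_*\nu_x}{d\nu}(\xi)=B(z(g^{-1}\xi),x)^{-1/\alpha}K(g,\xi).$$
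By~(\ref{defrho}), $z(g^{-1}\xi)=K(g,\xi)^{\alpha}\rho(g^{-1})z(\xi)$.
The two factors involving $K$ cancel, and we are left with $B(z(\xi),\rho(g)x)^{-1/\alpha}$, which is the density of $\nu_{\rho(g)x}$.
\end{proof}

\subsection{Proof of Theorem~\ref{maintheoremmeasure}}
We use two classical results.
The first one extends Sullivan's theorem on convex cocompact Kleinian groups \cite{Sullivan}.

\begin{theorem}[{\cite[Section~7]{Coornaert}, \cite[Section~2.7]{Bourdon}}]\label{theoremPS}
Let a non-elementary group act properly and cocompactly by isometries on a proper $\mathrm{CAT}(-1)$ space, with critical exponent $v$.
Then every conformal density on the boundary has dimension $v$ and is a constant multiple of the Patterson--Sullivan density.
For the visual distance based at $o$, the boundary has Hausdorff dimension $v$, and its $v$-dimensional Hausdorff measure is comparable to the Patterson--Sullivan measure based at $o$.
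\end{theorem}

\begin{theorem}[{\cite{BP}, \cite[Theorem~1.1]{BHM08}}]\label{theoremGreenspeed}
For a transient random walk with finite entropy on a countable group, $d_G(e,X_n)/n$ almost surely converges to $h$.
\end{theorem}

Apply Theorem~\ref{theoremPS} to the action on $\mathcal{C}$ and to the density of Proposition~\ref{propconformal}.
We find that $v=1/\alpha$, that this number is the Hausdorff dimension of the limit set, and that $\nu_o$ is a multiple of the Patterson--Sullivan measure.
Since $\nu=\psi^{1/\alpha}\nu_o$ and $\psi$ is continuous and positive, the assertions about the harmonic measure follow.
Finally, Proposition~\ref{proporbit} and Theorem~\ref{theoremGreenspeed} show that almost surely
$$\ell=\lim_{n\to\infty}\frac{d_\Hyp(o,\rho(X_n)o)}{n}=\alpha\lim_{n\to\infty}\frac{d_G(e,X_n)}{n}=\alpha h.$$
Hence $\ell v=h$. \qed

\end{document}
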